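# Pareto-Optimal Committees with Almost Optimal Proportionality in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

In an approval-based committee election, $k$ of $m$ candidates are chosen from the approval ballots of $n$ voters. Proportional committees and Pareto-optimal committees are each easy to find, but finding a committee with both properties was recently shown to be NP-hard. We determine, almost exactly, how much proportionality must be given up.

We give a randomized algorithm, running in expected polynomial time, whose output is always fractionally Pareto optimal and gives every cohesive group deserving $\ell$ seats an average of $\ell-O(\sqrt{\log m})$ representatives. The loss is bounded independently of $\ell$, $k$ and $n$. No fractionally Pareto-optimal rule has a loss of smaller order. For ordinary Pareto optimality, no polynomial-time rule has loss $o(\sqrt{\log m/\log\log m})$ unless NP has randomized subexponential-time algorithms. The algorithm rests on a rounding theorem for fractional committees that holds for any number of voters and also applies to Lindahl equilibria.

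## 1 Introduction

Two basic demands on a committee are proportionality and efficiency. Proportionality asks that a group of at least $\ell n/k$ voters with $\ell$ commonly approved candidates receive about $\ell$ representatives (Aziz et al., 2017). Efficiency asks that no other committee be weakly better for all voters and strictly better for one.

Proportional Approval Voting (PAV) meets both demands. It is Pareto optimal, and it gives every such group an average utility of at least $\ell-1$, which is the best possible guarantee (Aziz et al., 2018). However, PAV is NP-hard to compute.

Becker, Greger and Peters (2026a) showed that with at most five voter types, a Pareto-optimal committee in the core can be found in polynomial time. Their tool is a rounding theorem: with so few types, every fractional committee can be made integral while each voter keeps the integer part of her utility. They later proved that core committees exist and can be computed in polynomial time in all elections (Becker et al., 2026b). The Pareto-optimality part of their result does not generalize, since Dong (2026) proved that it is NP-hard to combine Pareto optimality even with justified representation.

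A polynomial-time rule must therefore give up something. Peters, Vaish and Yadav (2026) keep proportionality and relax efficiency by a constant factor. We keep efficiency exact and ask how many representatives a group can lose. The answer is about $\sqrt{\log m}$.

- A fractionally Pareto-optimal committee with average utility $\ell-O(\sqrt{\log m})$ for all these groups can be found in expected polynomial time (Theorem 4.1).
- In some elections, every fractionally Pareto-optimal committee loses $\Omega(\sqrt{\log m})$ (Theorem 5.1).
- Under a standard complexity assumption, every polynomial-time Pareto-optimal rule sometimes loses $\Omega(\sqrt{\log m/\log\log m})$, even if we count only the best-represented member of each group (Theorem 6.1).

Our approach starts from a proportional fractional committee that maximizes a positively weighted sum of utilities. Every rounding of it maximizes the same sum and is thus efficient. The difficulty is to round without losing proportionality. This cannot be done voter by voter, since some voter may have to lose $\Omega(\sqrt m)$ (Remark 5.3). Randomized rounding with Chernoff bounds only gives a loss of order $\sqrt{\ell\log k}$.

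Groups behave much better than individuals. Suppose that every candidate $c$ has a set $N_c$ of exactly $s$ supporters. Electing $d$ raises the average utility in $N_c$ by $|N_c\cap N_d|/s$, which is an inner product of two unit vectors. By a theorem of Banaszczyk (1998), sums of $m$ such families of inner products can be balanced simultaneously with error $O(\sqrt{\log m})$. In a general election, candidates have different sizes and each has exponentially many subgroups of supporters. We reduce all of these groups to $m^2$ linear and $m^2$ quadratic conditions.

Section 3 proves the rounding theorem, and Section 4 applies it. Sections 5 and 6 give the lower bounds. Our guarantee concerns groups with a common candidate; we do not obtain an analogous bound for the core.

## 2 Preliminaries

Let $N$ be a set of $n$ voters, $C$ a set of $m\ge2$ candidates, and $k\in[m]$. Voter $i$ approves $A_i\subseteq C$, and $N_c=\{i:c\in A_i\}$. We write $q=n/k$ for the quota.

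A *committee* is a set $W$ of $k$ candidates, and $u_i(W)=|A_i\cap W|$. A *fractional committee* is a vector $x\in[0,1]^C$ with $\sum_cx_c=k$, and $u_i(x)=\sum_{c\in A_i}x_c$. A committee $W$ is a *rounding* of $x$ if
$$\{c:x_c=1\}\subseteq W\subseteq\{c:x_c>0\}.$$

### 2.1 Efficiency and proportionality

One outcome *dominates* another if it gives every voter at least as much utility and some voter more. A committee is *Pareto optimal* if no committee dominates it. It is *fractionally Pareto optimal* (fPO) if no fractional committee dominates it.

A group $S\subseteq N$ is *$\ell$-cohesive* if $|S|\ge\ell q$ and $|\bigcap_{i\in S}A_i|\ge\ell$.

**Definition 2.1.** Let $D\ge0$. A committee $W$

1. satisfies *EJR up to $D$* if, for all $\ell\in[k]$, every $\ell$-cohesive group has a member with utility at least $\ell-D$;
2. has *proportionality degree $\ell-D$* if, for all $\ell\in[k]$, every $\ell$-cohesive group has average utility at least $\ell-D$ (Skowron, 2021);
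3. is *$(\ell-D)$-representative* if, for all $\ell\in[k]$ and $c\notin W$, every $S\subseteq N_c$ with $|S|\ge\ell q$ has average utility at least $\ell-D$ (Brill and Peters, 2023).

Each property implies the preceding one. For (3) ⇒ (2), note that the common candidates of a cohesive group are either all elected or include some $c\notin W$. The first property with $D=0$ is extended justified representation (EJR).

### 2.2 From fractional committees to efficient committees

**Definition 2.2.** A fractional committee $x$ is *admissible* if
$$\sum_{i\in N_c}\frac1{u_i(x)+1}\le q\qquad\text{for every }c\text{ with }x_c<1.$$

The next lemma uses the linear relaxation of PAV due to Dudycz et al. (2020). Peters et al. (2026) already note that their rounding of it is fPO.

**Lemma 2.3.** In polynomial time, one can compute an admissible fractional committee all of whose roundings are fPO.

*Proof.* Let $H_j$ be the $j$-th harmonic number, with $H_0=0$. Maximize $\sum_iy_i$ over fractional committees $x$ and $y\in\mathbb R^N$ subject to
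$$y_i\le H_j+\frac{u_i(x)-j}{j+1}\qquad(i\in N,\ 0\le j\le k).$$
At an optimum, constraint $(i,j)$ is tight only if $j\le u_i(x)\le j+1$. The dual multipliers $\pi_{ij}\ge0$ of these constraints satisfy $\sum_j\pi_{ij}=1$ and vanish on constraints that are not tight. Hence the weights $\omega_i=\sum_j\pi_{ij}/(j+1)$ satisfy
$$\omega_i\ge\frac1{u_i(x)+1}\qquad\text{and}\qquad\omega_iu_i(x)\le1.$$
By duality, $x$ maximizes $\sum_i\omega_iu_i$ over all fractional committees.

Let $\theta$ be the $k$-th largest of the scores $\omega(N_c)=\sum_{i\in N_c}\omega_i$. Then $x_c=1$ for scores above $\theta$, and $x_c=0$ for scores below $\theta$. So every rounding of $x$ also maximizes $\sum_i\omega_iu_i$. As all weights are positive, it is fPO.

Finally, $k\theta\le\sum_cx_c\,\omega(N_c)=\sum_i\omega_iu_i(x)\le n$. Thus $x_c<1$ implies $\omega(N_c)\le\theta\le q$, and $x$ is admissible. ∎

## 3 From fractional to integral committees via discrepancy

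**Theorem 3.1 (Rounding theorem).** For every admissible $x$, there is a random rounding $W$ of $x$ such that

1. $\Pr[c\in W]=x_c$ for every candidate $c$, and
2. $W$ is always $(\ell-O(\sqrt{\log m}))$-representative, with an absolute implied constant.

If $x$ is rational, $W$ can be sampled in expected polynomial time.

The remainder of the section proves this theorem. Fix an admissible $x$, and put
$$v_i=u_i(x)+1,\qquad\lambda_i=\frac1{qv_i},\qquad\Lambda=\lceil\log_2(6m^2)\rceil.$$
Admissibility says that $\sum_{i\in N_c}\lambda_i\le1$ whenever $x_c<1$.

### 3.1 From groups to tests

A *test* is a pair $(c,\ell)$ with $x_c<1$ and $\ell\in[k]$, so there are at most $m^2$ tests. The *weights* of a test are
$$b_i=\frac{\ell}{q\max\{v_i,\ell\}^2}\quad\text{for }i\in N_c,\qquad b_i=0\quad\text{otherwise}.$$
Both $\ell v_i$ and $v_i^2$ are at most $\max\{v_i,\ell\}^2$. Therefore
$$b_i\le\lambda_i,\qquad\sum_ib_i\le1,\qquad\sum_ib_iv_i\le\ell.\tag{1}$$
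The test measures a vector $\Delta\in\mathbb R^N$ of utility changes by a linear form and a seminorm:
$$L(\Delta)=\sum_ib_i\Delta_i,\qquad Q(\Delta)=\Big(\sum_ib_i\Delta_i^2\Big)^{1/2}.$$

These two numbers control all subgroups of $N_c$ at once. The reason is the following perturbed form of the inequality $(2\ell-v)_+\le\ell^2/v$.

**Lemma 3.2.** Let $v,\ell>0$, $\Delta\ge-v$ and $\bar v=\max\{v,\ell\}$. Then
$$(2\ell-v-\Delta)_+\le\frac{\ell^2}v-\frac{\ell^2}{\bar v^2}\Delta+\frac{2\ell}{\bar v^2}\Delta^2.$$

*Proof.* If $v<\ell$, the right side is $\ell^2/v-\Delta+2\Delta^2/\ell$. This is at least $2\ell-v-\Delta$, because $\ell^2/v\ge2\ell-v$. It is also at least $\ell-\Delta+2\Delta^2/\ell>0$.

If $v\ge\ell$, put $\rho=\ell/v\le1$ and $\tau=\Delta/v\ge-1$. After division by $\ell$, the claim reads
$$\Big(2-\frac{1+\tau}\rho\Big)_+\le\rho(1-\tau)+2\tau^2.$$
For $\tau>1$, the left side is zero and the right side is at least $1-\tau+2\tau^2>0$. For $|\tau|\le1$, the right side is non-negative, and the AM–GM inequality gives
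$$\rho(1-\tau)+\frac{1+\tau}\rho\ge2\sqrt{1-\tau^2}\ge2-2\tau^2.\qquad∎$$

**Lemma 3.3.** Let $W$ be a committee, let $\Delta=u(W)-u(x)$, and let $(c,\ell)$ be a test. Every $S\subseteq N_c$ with $|S|\ge\ell q$ has average utility at least
$$\ell-1-|L(\Delta)|-\frac{2Q(\Delta)^2}\ell.$$

*Proof.* We have $u_i(W)+1=v_i+\Delta_i\ge0$. By Lemma 3.2 and admissibility,
$$\sum_{i\in S}\big(2\ell-u_i(W)-1\big)\le\sum_{i\in N_c}(2\ell-v_i-\Delta_i)_+\le q\big(\ell^2+\ell|L(\Delta)|+2Q(\Delta)^2\big).$$
Divide by $|S|\ge\ell q$ and rearrange. ∎

### 3.2 Balancing all tests at once

A random vector $Y$ is *$\sigma$-subgaussian* if $\mathbb E\,e^{\langle\theta,Y\rangle}\le e^{\sigma^2\|\theta\|_2^2/2}$ for all $\theta$. We use the algorithmic form of Banaszczyk's theorem.

**Theorem 3.4 (Gram–Schmidt walk; Bansal et al., 2019).** There is a randomized polynomial-time algorithm that, given vectors $a_1,\dots,a_t$ of Euclidean norm at most $1$, returns $y\in\{\pm1\}^t$ such that $\sum_jy_ja_j$ is $\sqrt{40}$-subgaussian.

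The walk depends only on the inner products of its input vectors. In our application these are rational whenever $x$ is. We also need two standard tail bounds, proved in Appendix A.

**Lemma 3.5.** Let $Y$ be $\sigma$-subgaussian and $t>0$.

1. If $\|\theta\|_2\le1$, then $\Pr[|\langle\theta,Y\rangle|>\sigma\sqrt{2t}]\le2e^{-t}$.
2. If the matrix $M$ has $\|M\|_{\rm op}^2\le2$, then $\Pr[\|MY\|_2^2>2\sigma^2\|M\|_F^2+8\sigma^2t]\le e^{-t}$.

The next lemma is the central step. Put $K=31$.

**Lemma 3.6.** Let $J\subseteq\{d:x_d<1\}$ have even size. There is a random $\chi\in\{\pm1\}^J$ with $\sum_d\chi_d=0$ and $\mathbb E\chi=0$ such that the vector $\delta_i=\sum_{d\in A_i\cap J}\chi_d$ always satisfies, for every test,
$$|L(\delta)|\le K\sqrt\Lambda,\qquad Q(\delta)^2\le K^2\Big(\sum_ib_i|A_i\cap J|+\Lambda\Big).\tag{2}$$
For rational $x$, it can be sampled in expected polynomial time.

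*Proof.* Split $J$ into ordered pairs. Let $\Phi$ be the matrix with one row per voter and one column per pair, where
$$\Phi_{i,(d,d')}=\sqrt{\lambda_i}\,\big(\mathbf 1[i\in N_d]-\mathbf 1[i\in N_{d'}]\big).$$
By admissibility, each column has squared norm at most $2$. Stack an identity matrix on top of $\Phi$, divide by $\sqrt3$, and apply Theorem 3.4 to the columns. We obtain signs $y$ such that $Y=(y,\Phi y)$ is $\sigma$-subgaussian with $\sigma^2=120$. Put $\chi_d=y_{(d,d')}$ and $\chi_{d'}=-y_{(d,d')}$. Then $\sum_d\chi_d=0$ and $(\Phi y)_i=\sqrt{\lambda_i}\,\delta_i$. Now fix a test.

*The linear condition.* We have $L(\delta)=\langle\theta,\Phi y\rangle$ for $\theta_i=b_i/\sqrt{\lambda_i}$. By (1), $\|\theta\|_2^2\le\sum_ib_i\le1$. So Lemma 3.5(1) shows that the first inequality in (2) fails with probability at most $2e^{-\Lambda}$.

*The quadratic condition.* Let $\Gamma$ be diagonal with entries $\sqrt{b_i/\lambda_i}\le1$, and let $B=\Gamma\Phi$. Then
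$$Q(\delta)=\|By\|_2,\qquad\|B\|_F^2\le\sum_ib_i|A_i\cap J|.$$
Let $P$ be the orthogonal projection onto the span of the left singular vectors of $B$ with singular value greater than $1$. We use the two halves of $Y$ for the two parts of $B$:
$$By=(I-P)B\,y+P\Gamma\,(\Phi y)=MY,\qquad M=\big[\,(I-P)B\ \ \ P\Gamma\,\big].$$
Both blocks have operator norm at most $1$, so $\|M\|_{\rm op}^2\le2$. Moreover,
$$\|P\Gamma\|_F^2\le\operatorname{rank}P\le\|PB\|_F^2,$$
so $\|M\|_F^2\le\|B\|_F^2$. Since $8\sigma^2\le K^2$, Lemma 3.5(2) shows that the second inequality in (2) fails with probability at most $e^{-\Lambda}$.

Hence all tests pass with probability at least $1-3m^2e^{-\Lambda}\ge1/2$. We check (2) directly and repeat until it holds. Finally, we multiply $\chi$ by a uniformly random sign. This preserves (2) and gives $\mathbb E\chi=0$. ∎

### 3.3 Proof of the rounding theorem

We round one binary digit at a time, following Lovász, Spencer and Vesztergombi (1986). We also use *systematic sampling*: given numbers $p_c\in[0,1]$ with sum $p$, one can draw a set that contains each $c$ with probability $p_c$ and always has size $\lfloor p\rfloor$ or $\lceil p\rceil$.

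Let $h=\lceil\log_2m\rceil$. Apply systematic sampling to the fractional parts of the numbers $2^hx_c$, whose sum is an integer. This gives a fractional committee $x^h$ with entries in $2^{-h}\mathbb Z$ such that $\mathbb Ex^h=x$ and $|x^h_c-x_c|\le2^{-h}$. Each utility changes by at most $1$. By (1), this change has $|L|\le1$ and $Q\le1$ in every test.

For $j=h,\dots,1$, let
$$J=\{d:2^jx^j_d\text{ is odd}\}.$$
Its size is even, because $\sum_d2^jx_d^j=2^jk$. Entries equal to $0$ or $1$ are never changed, so $x_d<1$ for $d\in J$. Draw $\chi$ from Lemma 3.6, extend it by zeros, and set
$$x^{j-1}=x^j+2^{-j}\chi.$$
This is a fractional committee with entries in $2^{-(j-1)}\mathbb Z$. Thus $x^0$ is the indicator of a rounding $W$ of $x$, and $\mathbb Ex^0=x$.

Fix a test and write $\Delta^j=u(x^{j-1})-u(x^j)$. By (2), $|L(\Delta^j)|\le2^{-j}K\sqrt\Lambda$. Consequently,
$$|L(u(x^j)-u(x))|\le1+K\sqrt\Lambda\qquad\text{for all }0\le j\le h.\tag{3}$$
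In step $j$, every member of $J$ has $x^j_d\ge2^{-j}$, so $|A_i\cap J|\le2^ju_i(x^j)$. By (1) and (3),
$$\sum_ib_i|A_i\cap J|\le2^j\big(\ell+1+K\sqrt\Lambda\big).$$
Now (2) gives $Q(\Delta^j)\le2^{-j/2}K\sqrt{\ell+(K+2)\Lambda}$. By the triangle inequality, $\Delta=u(W)-u(x)$ satisfies
$$Q(\Delta)\le1+3K\sqrt{\ell+(K+2)\Lambda}.\tag{4}$$

Let $c\notin W$ and $\ell\in[k]$. Then $x_c<1$, so $(c,\ell)$ is a test. By Lemma 3.3, (3) and (4), every $S\subseteq N_c$ with $|S|\ge\ell q$ has average utility at least
$$\ell-O\big(\sqrt\Lambda+\Lambda/\ell\big).$$
For $\ell\ge\sqrt\Lambda$, this is $\ell-O(\sqrt\Lambda)$. For $\ell<\sqrt\Lambda$, the same guarantee holds because utilities are non-negative. ∎

## 4 Computing Pareto-optimal committees

Applying Theorem 3.1 to the fractional committee of Lemma 2.3 gives our main result.

**Theorem 4.1.** There is a randomized algorithm that runs in expected polynomial time and always returns a committee that is fPO and $(\ell-O(\sqrt{\log m}))$-representative.

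In particular, for some $\alpha=O(\sqrt{\log m})$, every group of at least $\alpha q$ voters with a common candidate has a represented member.

The rounding theorem also applies to Lindahl equilibria. These consist of a fractional committee $x$ and prices $p_{ic}\ge0$. The prices of each candidate sum to at most $1$, with equality if $x_c>0$. For each voter, $x$ is a best vector in $[0,1]^C$ that she can afford with budget $k/n$. If more than $k$ candidates have a supporter, such an equilibrium exists, and $x$ lies in the fractional core (Becker et al., 2026a, Section 2).

**Corollary 4.2.** The fractional committee of every Lindahl equilibrium is the vector of marginals of a lottery over $(\ell-O(\sqrt{\log m}))$-representative committees.

*Proof.* Let $x_c<1$ and $i\in N_c$. Voter $i$ spends her whole budget and never pays more than $p_{ic}$ per unit of utility, since otherwise she would gain by moving money to $c$. Hence $k/n\le p_{ic}u_i(x)$, and so $1/(u_i(x)+1)\le qp_{ic}$. Summing over $N_c$ shows that $x$ is admissible. Apply Theorem 3.1. ∎

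## 5 The limits of fractional Pareto optimality

The loss in Theorem 4.1 has the optimal order.

**Theorem 5.1.** There is a constant $\beta>0$ such that, for infinitely many $m$, some election with $m$ candidates has no fPO committee with proportionality degree $\ell-\beta\sqrt{\log m}$.

Both lower bounds use the following sign patterns, constructed in Appendix A. A vector in $\{\pm1\}^w$ is *balanced* if its entries sum to zero.

**Lemma 5.2.** For $\gamma\in(0,1]$, let $\mu=\lceil300/\gamma\rceil$ and $\kappa=\gamma^{3/2}/96$. For every even $w$ and $r=\mu w$, there are balanced vectors $\xi_1,\dots,\xi_r\in\{\pm1\}^w$ such that
$$\sum_{t=1}^r|\langle a,\xi_t\rangle|\ge\kappa r\sqrt w$$
for every $a\in\mathbb Z_{\ge0}^w$ with entry sum in $[w/2,2w]$ and at least $\gamma w$ zero entries. They can be found in expected time $2^{O(w)}$.

*Proof of Theorem 5.1.* Let $w$ be a large multiple of $4$, and apply Lemma 5.2 with $\gamma=1/2$. For $j\in[w]$, define the *row* $R_j=(\xi_1(j),\dots,\xi_r(j))$. The rows sum to zero. Put
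$$k=w/2,\qquad f=\lfloor\kappa r\sqrt w/(4k)\rfloor.$$

The voters are the $2r$ pairs $(t,\pm)$ with $t\in[r]$, and one further voter $z$. For each $\phi\in\{\pm1\}^r$, there are $k$ candidates of type $\phi$, approved by the voters $(t,\phi_t)$. Such a candidate is *marked* if $\phi$ differs from some row in at most $f$ coordinates. Voter $z$ approves exactly the marked candidates. Thus $m=k2^r$ and $\log m=\Theta(w)$.

Suppose that $W$ is fPO and has proportionality degree $\ell-D$, where $D+1\le\kappa\sqrt w/16$. Let $U\in\mathbb Z^r$ be the sum of the types in $W$. Voter $(t,\pm)$ has utility $(k\pm U_t)/2$.

*Step 1: $U$ is small.* From each pair $(t,\pm)$, choose a voter with the smaller utility. These $r$ voters have $k$ common candidates and are $(k/2-1)$-cohesive. Their average utility is $k/2-\|U\|_1/(2r)$. Therefore
$$\|U\|_1\le2r(D+1)\le\kappa r\sqrt w/8.\tag{5}$$
For large $w$, we have $f\ge\kappa r\sqrt w/(8k)$, so $\|U\|_1/k\le f$.

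*Step 2: All members of $W$ are marked.* By systematic sampling, draw a set $F\subseteq[r]$ of size at most $f$ that contains each $t$ with probability $|U_t|/k$. Independently, draw a uniformly random row, and overwrite each coordinate $t\in F$ by the sign of $U_t$. The resulting type is always marked, and its expectation is $U/k$.

Multiply this distribution by $k$, and divide the mass of each type among its $k$ candidates. The resulting fractional committee gives every voter $(t,\pm)$ the same utility as $W$, and it gives $z$ utility $k$. Since $W$ is fPO, $u_z(W)=k$.

*Step 3: $U$ is large.* Assign each member of $W$ to a row within distance $f$, and let $a_j$ count the members assigned to $R_j$. Then $a$ has sum $w/2$ and at least $w/2$ zero entries. By Lemma 5.2,
$$\|U\|_1\ge\Big\|\sum_ja_jR_j\Big\|_1-2fk\ge\kappa r\sqrt w/2.$$
This contradicts (5). ∎

**Remark 5.3.** Remove $z$, and keep just one candidate for each row, so that $m=w$. The fractional committee $x\equiv1/2$ is admissible and gives everyone utility $k/2$. By Lemma 5.2, every committee gives some voter at most $k/2-\kappa\sqrt m/2$. So Theorem 3.1 has no analogue for individual voters.

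## 6 Hardness for ordinary Pareto optimality

Theorem 5.1 does not hold for ordinary Pareto optimality, as PAV shows. For polynomial-time rules, almost the same bound returns, even for the weakest property in Definition 2.1.

**Theorem 6.1.** Let $D(m)=o(\sqrt{\log m/\log\log m})$. Suppose that an algorithm runs in expected polynomial time and, on every election, returns with probability at least $2/3$ a Pareto-optimal committee satisfying EJR up to $D(m)$. Then, for every $\varepsilon>0$, every problem in NP has a bounded-error randomized algorithm with running time $2^{O(I^\varepsilon)}$ on inputs of length $I$. Moreover, for every constant $D$, finding such a committee is NP-hard.

We reduce from three-dimensional matching with a gap.

**Theorem 6.2 (Petrank, 1994).** There is $\gamma_0\in(0,1)$ for which the following is NP-hard. Given a set $E$ of $\nu$ elements, with $3\mid\nu$, and a family of triples in $E$, distinguish between:

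- *Yes:* some of the triples partition $E$.
- *No:* every set of disjoint triples has size at most $(1-\gamma_0)\nu/3$.

### 6.1 The election

Apply Lemma 5.2 with $\gamma=\gamma_0/6$, and put $\eta=\gamma\kappa/8$. Let $w$ be even and larger than a suitable constant depending only on $\gamma_0$. Assume $\nu\ge w^3$. Define
$$\ell_0=w/2,\qquad f=\lfloor3r\eta\sqrt w/\ell_0\rfloor,\qquad s=3r+f,\qquad k=w(\nu/3-s-1).$$

The voters are the members of $X=E\times[r]\times\{\pm1\}$ and one further voter $z$. Put $p=|X|=2r\nu$. The definitions give
$$s\le6r,\qquad3rk\le\ell_0p,\qquad kf\le\eta\sqrt w\,p.\tag{6}$$

For each triple $\tau$ and each $j\in[w]$, define a *base set* of size $3r$:
$$T_{\tau,j}=\{(e,t,\xi_t(j)):e\in\tau,\ t\in[r]\}.$$
The patterns are balanced, so the $w$ base sets of $\tau$ cover each of the $6r$ voters belonging to $\tau$ exactly $\ell_0$ times.

For every $s$-element set $S\subseteq X$, there are $k$ candidates whose supporters in $X$ are exactly $S$. They are *marked* if $S$ contains a base set. Voter $z$ approves exactly the marked candidates.

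### 6.2 Correctness

Fix a committee $W$ satisfying EJR up to $D\le\eta\sqrt w-3$, and write $u_i=u_i(W)$. Call $i\in X$ *deficient* if $u_i<\ell_0$.

**Lemma 6.3.** Fewer than $s$ voters are deficient.

*Proof.* Any $s$ voters in $X$ have $k$ common candidates, so they are $\lfloor sk/n\rfloor$-cohesive. We have
$$\frac{sk}n=\frac{\ell_0s}{3r}\Big(1-\frac{3(s+1)}\nu\Big)\frac p{p+1}\ \ge\ \frac{\ell_0s}{3r}-1\ \ge\ \ell_0+\eta\sqrt w-2.$$
The first inequality uses $\ell_0s/(3r)\le w$, $s=O(w)$ and $\nu\ge w^3$. Hence one of the $s$ voters has utility at least $\ell_0+\eta\sqrt w-3-D\ge\ell_0$. ∎

**Lemma 6.4.** In a yes-instance, some committee of marked candidates gives every $i\in X$ utility exactly $u_i$.

*Proof.* Fix a partition of $E$ into triples. Call one of its triples *clean* if none of its voters is deficient. By Lemma 6.3, at least $\nu/3-s+1$ triples are clean. Select $\nu/3-s-1$ of them, and list all their base sets as $T_1,\dots,T_k$.

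Let $g_i\in\{0,\ell_0\}$ count the listed sets containing $i$, and put $d_i=u_i-g_i$. Then $d\ge0$ and $d(X)=ks-3rk=kf$. Two clean triples were not selected, so at least $12r\ge2s$ voters have $d_i\ge\ell_0$.

We seek $f$-element sets $F_j\subseteq X\setminus T_j$ that together cover each voter $i$ exactly $d_i$ times. Consider the flow network with

- capacity $d_i$ from the source to each $i\in X$,
- capacity $1$ from $i$ to $j\in[k]$ whenever $i\notin T_j$, and
- capacity $f$ from each $j$ to the sink.

By the integral max-flow min-cut theorem, the sets $F_j$ exist if, for every $Y\subseteq X$,
$$d(X\setminus Y)+\sum_j\min\{f,|Y\setminus T_j|\}\ge kf.$$
There are three cases.

1. If $|Y|\ge s$, every term of the sum equals $f$.
2. If $f<|Y|<s$, the sum is at least $kf-g(Y)\ge kf-\ell_0s$. Also $d(X\setminus Y)\ge\ell_0(2s-|Y|)\ge\ell_0s$.
3. If $|Y|\le f$, the sum equals $k|Y|-g(Y)$. This is at least $d(Y)$, because every $u_i\le k$.

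So the sets exist. Candidates with supporter sets $T_j\cup F_j$ form the required committee. They can be chosen distinct, because every type has $k$ copies. ∎

**Lemma 6.5.** In a no-instance, $W$ contains an unmarked candidate.

*Proof.* Suppose not. For each member of $W$, choose a base set among its supporters. Let $a_e(j)$ count the chosen sets $T_{\tau,j}$ with $e\in\tau$, with multiplicity.

*Step 1: Many entries $a_e(j)$ are zero.* Suppose that $k_j$ chosen sets have index $j$, and that $o_j$ elements have $a_e(j)=0$. The corresponding $k_j$ triples have total excess
$$\sum_e(a_e(j)-1)_+=3k_j-\nu+o_j.$$
Deleting at most this many triples leaves disjoint triples. Hence $\nu-2k_j-o_j\le(1-\gamma_0)\nu/3$. Summing over $j$ and using $k\le w\nu/3$ gives
$$\sum_jo_j\ge\gamma_0w\nu/3=2\gamma w\nu.$$
Thus, for at least $\gamma\nu$ elements $e$, the vector $a_e$ has at least $\gamma w$ zero entries.

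*Step 2: The base sets cover unevenly.* Let $g_i$ count the chosen base sets containing voter $i$. Then $g_{(e,t,\pm)}=(\|a_e\|_1\pm\langle a_e,\xi_t\rangle)/2$, and so
$$|g_{(e,t,+)}-\ell_0|+|g_{(e,t,-)}-\ell_0|=\max\big\{\big|\|a_e\|_1-w\big|,\ |\langle a_e,\xi_t\rangle|\big\}.$$
For each element from Step 1, these quantities sum over $t$ to at least $\kappa r\sqrt w$. This follows from Lemma 5.2 if $\|a_e\|_1\in[w/2,2w]$, and from the first term of the maximum otherwise.

By (6), $\sum_i(g_i-\ell_0)\le0$. So at least half of the total deviation is shortfall:
$$\sum_{i\in X}(\ell_0-g_i)_+\ge\tfrac12\gamma\nu\kappa r\sqrt w=2\eta\sqrt w\,p.$$

*Step 3: The other approvals do not suffice.* Beyond the base sets, $W$ provides only $kf$ units of utility to $X$. By (6),
$$\sum_{i\in X}(\ell_0-u_i)_+\ge\eta\sqrt w\,p.$$
By Lemma 6.3, this sum is less than $\ell_0s=O(w^2)$. Since $p\ge w^3$ and $w$ is large, we have a contradiction. ∎

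*Proof of Theorem 6.1.* Let $W$ be Pareto optimal and satisfy EJR up to $\eta\sqrt w-3$. In a yes-instance, $u_z(W)=k$, since otherwise the committee of Lemma 6.4 dominates $W$. In a no-instance, $u_z(W)<k$ by Lemma 6.5. So $W$ decides the instance.

For constant $D$, take a constant $w$ with $\eta\sqrt w-3\ge D$. The reduction is then deterministic and polynomial.

For the first claim, fix $\varepsilon\in(0,1/4]$ and take $w=2\lceil\nu^\varepsilon\rceil$. The number of candidates $m=k\binom ps$ satisfies $2^w\le m\le p^{s+1}$. Hence
$$\log m=O_\varepsilon(w\log w),\qquad\frac{\log m}{\log\log m}=O_\varepsilon(w).$$
It follows that $D(m)\le\eta\sqrt w-3$ for all large $\nu$. Building the election and running the algorithm takes expected time $2^{O(\nu^\varepsilon\log\nu)}$. We truncate at a large constant multiple of this bound. As $\varepsilon$ is arbitrary, Theorem 6.2 gives the claim. ∎

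## 7 Related work

**Efficiency and proportionality.** Aziz and Monnot (2020) showed that testing Pareto optimality is coNP-complete. Schünke (2026) combines EJR+ with Pareto optimality in polynomial time on the candidate-interval and voter-interval domains. The two closest negative results are the NP-hardness theorem of Dong (2026) and the example of Jin, Liu and Tao (2026), in which no fPO committee satisfies justified representation. Theorems 6.1 and 5.1 are quantitative counterparts of these results for additive relaxations.

Peters et al. (2026) compute committees that satisfy EJR+ and a 1.346-approximation of fPO. They also show that the algorithm of Dudycz et al. (2020) is fPO but can violate justified representation. We solve the same linear program as that algorithm and change the rounding.

**Rounding and discrepancy.** Becker et al. (2026a) round fractional committees with no loss beyond integer parts for up to five voter types, and show that this fails for six. Theorem 3.1 preserves group averages instead, for any number of types.

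Its tools come from discrepancy theory. Bounding discrepancy through a factorization into short vectors is the approach of Matoušek, Nikolov and Talwar (2020). Stacking an identity matrix onto the input of the Gram–Schmidt walk is due to Harshaw et al. (2024). Lemma 3.5(2) is a simple version of an inequality of Hsu, Kakade and Zhang (2012). Amplifying a gap by mixing copies of an instance through a sign matrix follows Charikar, Newman and Nikolov (2011).

## 8 Conclusion

Insisting on Pareto optimality in polynomial time costs cohesive groups about $\sqrt{\log m}$ representatives. The bound is tight up to a constant factor for fractional Pareto optimality. For ordinary Pareto optimality, it is tight up to a factor $O(\sqrt{\log\log m})$ under the assumption of Theorem 6.1.

Several questions remain. Our constants are large, so the guarantee is asymptotic, and we do not know a deterministic algorithm that achieves it. We also do not know whether the factor $\sqrt{\log\log m}$ can be removed. Finally, it would be interesting to determine the additive loss for the core, where members of one coalition can have utilities of very different magnitudes.

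## A Omitted proofs

*Proof of Lemma 3.5.* Part (1) is the usual Chernoff bound applied to $\pm\langle\theta,Y\rangle$.

For part (2), let $g$ be an independent standard Gaussian vector, and let $s_j$ be the singular values of $M$. Since $s_j^2/4\le1/2$,
$$\mathbb E\,e^{\|MY\|_2^2/(8\sigma^2)}=\mathbb E\,e^{\langle g,MY\rangle/(2\sigma)}\le\mathbb E\,e^{\|M^{\top}g\|_2^2/8}=\prod_j(1-s_j^2/4)^{-1/2}\le e^{\|M\|_F^2/4}.$$
Apply Markov's inequality. ∎

*Proof of Lemma 5.2.* Draw a balanced vector $\xi$ as follows. Choose a uniformly random perfect matching $\pi$ of $[w]$. Then, independently for each pair, give its two members opposite random signs.

Fix a vector $a$ as in the lemma, and let $A=\|a\|_1$. Put
$$Z=\sum_ja_j\,\mathbf 1[a_{\pi(j)}=0].$$
Then $0\le Z\le A$ and $\mathbb EZ\ge\gamma A$. Hence $Z\ge\gamma A/2\ge\gamma w/4$ with probability at least $\gamma/2$.

Given $\pi$, the inner product $\langle a,\xi\rangle$ is a sum of independent random signs with coefficients $a_j-a_{\pi(j)}$, one for each pair. Its variance $V$ is at least $Z$, because $a$ is integral, and its fourth moment is at most $3V^2$. By the Paley–Zygmund inequality, $|\langle a,\xi\rangle|\ge\sqrt V/2$ with conditional probability at least $3/16$. Altogether,
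$$\Pr\big[|\langle a,\xi\rangle|\ge\sqrt{\gamma w}/4\big]\ge\gamma/12.$$

Draw $\xi_1,\dots,\xi_r$ independently. By a Chernoff bound, this event occurs for at least $\gamma r/24$ of them, except with probability $e^{-\gamma r/96}$. In that case the required sum is at least $\kappa r\sqrt w$.

There are at most $\binom{3w}w\le8^w$ vectors $a$, and $8^we^{-\gamma r/96}\le e^{-w}<1/2$. So one draw works for all $a$ with probability above $1/2$, and it can be checked in time $2^{O(w)}$. ∎
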